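\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb,thmtools,thm-restate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\mc}{\operatorname{mc}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\E}{\mathbb{E}}

\title{Spanning Trees and Weighted Max Cut in Triangle-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gutin and Yeo asked for the largest constant $\theta$ such that every edge-weighted triangle-free graph $G$ with a spanning tree $T$ has a cut of weight at least $\frac12w(G)+\theta w(T)$. They proved $\frac14\leq\theta\leq\frac38$ and conjectured that $\theta=\frac38$.
We show that $\theta=\frac14$, and that the conjecture already fails at maximum degree five. More generally, the optimal constant for odd girth at least $2k+1$ is $\frac{k-1}{2k}$.
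For girth at least five and maximum degree at most $\Delta$, the optimal constant is $\frac14+\Theta(\Delta^{-1/4})$. Allowing $4$-cycles lowers it to $\frac14+O(\Delta^{-1/3})$.
The lower bounds come from placing subtrees at random or by majority vote and mixing the resulting cuts. The upper bounds come from deep trees with pseudorandom graphs on their levels.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \textit{weighted graph} $(G,w)$ carries a function $w:E(G)\to[0,\infty)$, and $w(H)$ is the total weight of the edges of a subgraph $H$. A \textit{cut} is the set of edges joining the two parts of a partition of $V(G)$, and $\mc(G,w)$ is the largest weight of a cut. A graph has \textit{girth} at least $g$ if it has no cycle shorter than $g$, and \textit{odd girth} at least $g$ if it has no odd cycle shorter than $g$.

A uniformly random cut shows that $\mc(G,w)\geq\frac12w(G)$. For connected graphs, the excess over this bound can be measured against a spanning tree. Poljak and Turz\'ik~\cite{PT} extended the unweighted bound of Edwards~\cite{Edwards} by showing that the excess is at least one quarter of the weight of a \emph{lightest} spanning tree. Gutin and Yeo~\cite{GY} studied what remains true for an \emph{arbitrary} spanning tree. For a class $\mathcal G$ of graphs, let $\theta(\mathcal G)$ be the largest $t$ such that
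\[
\mc(G,w)\geq\frac12w(G)+t\,w(T)
\]
for every connected $G\in\mathcal G$, every weighting $w$, and every spanning tree $T$ of $G$. Gutin and Yeo showed that this constant is $0$ for the class of all graphs, and that it becomes positive when triangles are excluded. We write $\theta$ for the constant of the class of triangle-free graphs.

\begin{theorem}[Gutin and Yeo~\cite{GY}]\label{thm:GY}
We have $\frac14\leq\theta\leq\frac38$.
\end{theorem}

The upper bound comes from the $5$-cycle. They also proved that the coefficient $\frac38$ is valid in triangle-free graphs whenever $T$ is a depth-first search tree. They posed the determination of $\theta$ as an open problem and proposed the following answer.

\begin{conjecture}[Gutin and Yeo~\cite{GY}]\label{conj:GY}
If $T$ is a spanning tree of a weighted triangle-free graph $(G,w)$, then
\[
\mc(G,w)\geq\frac12w(G)+\frac38w(T).
\]
\end{conjecture}

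They further asked about $\theta_\Delta$, the constant for triangle-free graphs of maximum degree at most $\Delta$, and showed that $\theta_2=\frac38$ and $\theta_3\geq0.3193$. Hausmann~\cite{Hausmann} recently proved that $\mc(G,w)\geq\frac{15}{19}w(G)$ for triangle-free subcubic graphs. That paper does not consider Conjecture~\ref{conj:GY}, but averaging its bound with $\mc(G,w)\geq w(T)$, as in~\cite{GY}, gives $\theta_3\geq\frac{11}{30}$. For $\theta$ itself, and for $\theta_\Delta$ with $\Delta$ large, we know of no earlier improvement on either bound in Theorem~\ref{thm:GY}.

We solve the first problem. Conjecture~\ref{conj:GY} is false, and it is the lower bound in Theorem~\ref{thm:GY} that is sharp.

\begin{theorem}\label{thm:main}
We have $\theta=\frac14$.
\end{theorem}

This is the case $k=2$ of a formula that covers every odd girth.

\begin{restatable}{theorem}{OddGirth}\label{thm:odd}
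Let $k\geq2$, and let $\mathcal G$ be the class of graphs of odd girth at least $2k+1$. Then
\[
\theta(\mathcal G)=\frac{k-1}{2k}.
\]
\end{restatable}

Our remaining results concern bounded degree. The first gives a small counterexample.

\begin{restatable}{theorem}{DegreeFive}\label{thm:five}
Conjecture~\ref{conj:GY} fails for a graph with $26$ vertices and maximum degree $5$.
\end{restatable}

Let $\theta^*_\Delta$ be the constant for graphs of girth at least five and maximum degree at most $\Delta$. We determine the order of its distance from $\frac14$.

\begin{restatable}{theorem}{GirthFive}\label{thm:girth}
For every $\Delta\geq2$,
\[
\frac14+\frac{1}{200}\Delta^{-1/4}\leq\theta^*_\Delta\leq\frac14+\Delta^{-1/4}.
\]
\end{restatable}

When $4$-cycles are allowed, the limit is the same but the convergence is strictly faster. Here our two exponents do not match.

\begin{restatable}{theorem}{TriangleFree}\label{thm:trianglefree}
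For every $\Delta\geq2$,
\[
\frac14+\frac{1}{200}\Delta^{-1/2}\leq\theta_\Delta\leq\frac14+16\Delta^{-1/3}.
\]
\end{restatable}

Our starting point is the method of Hausmann~\cite{Hausmann}: split the graph into small bipartite pieces, place some pieces at random, let the others follow the majority of their neighbors, and take a convex combination with another cut. We apply it to a random partition of $T$ into subtrees. The only edges that stop us from enlarging the subtrees join two vertices exactly $k$ levels below their lowest common ancestor. When the degree is bounded, majority voting compensates for these edges. When they form a pseudorandom graph of large degree below every vertex, no cut can compensate for them, and this gives the upper bounds. Slicing a tree by levels and placing the pieces independently is due to Gutin and Yeo~\cite{GY}. Local voting rules for single vertices in triangle-free graphs go back to Shearer~\cite{Shearer}; see also Hirvonen, Rybicki, Schmid, and Suomela~\cite{HRSS}.

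Section~2 constructs the random cuts. Section~3 gives a general upper bound (Lemma~\ref{lem:upper}) and proves Theorems~\ref{thm:main} and~\ref{thm:odd}. Section~4 treats bounded degree and proves Theorems~\ref{thm:five}, \ref{thm:girth}, and~\ref{thm:trianglefree}.

\section{Setup and Random Cuts}

We describe a cut by a \textit{signing} $X:V(G)\to\{-1,1\}$. Its weight is $\frac12w(G)$ plus the \textit{surplus}
\begin{equation}\label{eq:surplus}
-\frac12\sum_{uv\in E(G)}w(uv)X_uX_v.
\end{equation}
Taking expectations gives the criterion behind all of our lower bounds.

\begin{lemma}\label{lem:criterion}
Suppose a random signing satisfies $\E X_uX_v\leq0$ for all $uv\in E(G)$ and $\E X_uX_v\leq-\rho$ for all $uv\in E(T)$. Then $\mc(G,w)\geq\frac12w(G)+\frac\rho2w(T)$ for every weighting $w$.
\end{lemma}

Let $k\geq2$, let $G$ have odd girth at least $2k+1$, and root the spanning tree $T$ at any vertex. Call an edge $uv$ of $G$ \textit{critical} if $u$ and $v$ both lie exactly $k$ levels below their lowest common ancestor.

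Fix $\delta\in[0,1]$ and put $\pi=1/(k+\delta)$. We give every vertex a random \textit{age} in $\{0,\ldots,k\}$. The root has age $k$ with probability $\delta\pi$, and each other age with probability $\pi$. Working down the tree, a vertex whose parent has age $j$ receives
\begin{itemize}
\item age $j+1$, if $j\leq k-2$;
\item age $k$ with probability $\delta$ and age $0$ otherwise, independently of all other choices, if $j=k-1$;
\item age $0$, if $j=k$.
\end{itemize}
The distribution at the root is stationary for this rule, so it is the distribution of the age of every vertex.

Delete from $T$ each edge joining a vertex of age $0$ to its parent. The remaining components are the \textit{blocks}. The \textit{head} $\hat v$ of a vertex $v$ is the vertex of its block closest to the root. Any assignment $\sigma$ of signs to the heads extends to a signing of $G$ by
\begin{equation}\label{eq:extend}
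X_v=(-1)^{d_T(v,\hat v)}\sigma_{\hat v},
\end{equation}
where $d_T$ is the distance in $T$. Let $X^1$ be the signing obtained from independent uniform signs on the heads.

\begin{lemma}\label{lem:blocks}
For every edge $uv$ of $G$,
\[
\E X^1_uX^1_v\leq
\begin{cases}
-(1-\pi)&\text{if }uv\in E(T),\\
\pi\delta^2&\text{if $uv$ is critical},\\
0&\text{otherwise}.
\end{cases}
\]
Moreover, the two ends of a critical edge both have age $0$ with probability at least $\pi(1-\delta)^2$.
\end{lemma}

\begin{proof}
Condition on the ages. If $u$ and $v$ lie in different blocks, then $X^1_uX^1_v$ has mean zero. If they lie in one block, it equals $(-1)^{d_T(u,v)}$. An edge of $T$ lies in a block with probability $1-\pi$, which gives the first bound.

Let $z$ be the lowest common ancestor of $u$ and $v$. Suppose that $u$ and $v$ lie in one block and that $d_T(u,v)$ is even. Then $uv$ closes an odd cycle, so $d_T(u,v)\geq2k$. Ages increase by one with each step down a block, so $u$ and $v$ are at most $k$ levels below $z$. Hence $uv$ is critical, $z$ has age $0$, and $u$ and $v$ have age $k$. This gives the third bound.

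Finally, let $uv$ be critical. The vertex $z$ has age $0$ with probability $\pi$. Given this event, $u$ and $v$ independently have age $k$ with probability $\delta$ and age $0$ otherwise. The two remaining statements follow.
\end{proof}

The next lemma extends the three-neighbor majority rule of~\cite{Hausmann} to arbitrary degree. Part~(a) is a bound of Shearer type~\cite{Shearer,HRSS}. We also need part~(b), because the lemma will be applied to the heads of blocks. For $\Delta\geq2$, put $m=\lfloor\Delta/2\rfloor$ and $\gamma=\frac12\binom{2m}{m}4^{-m}$. The standard estimate $\frac1{2\sqrt m}\leq\binom{2m}{m}4^{-m}\leq\frac12$ gives
\begin{equation}\label{eq:gamma}
\frac1{\sqrt{8\Delta}}\leq\gamma\leq\frac14.
\end{equation}

\begin{lemma}\label{lem:majority}
Every triangle-free graph $F$ of maximum degree at most $\Delta$ has a random signing $\sigma$ such that, for distinct vertices $u$ and $v$,
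\begin{enumerate}
\item[(a)] $\E\sigma_u\sigma_v=-\gamma$ if $u$ and $v$ are adjacent;
\item[(b)] $|\E\sigma_u\sigma_v|\leq\gamma^2$ if $u$ and $v$ are nonadjacent and have at most one common neighbor.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each vertex $v$ an independent uniform coin $\xi_v\in\{-1,1\}$. The \textit{list} of $v$ consists of the coins of its neighbors, padded with new independent coins to length $2m+1$. Let $\tau_v$ be the majority value in this list. Independently put each vertex in $L$ or $R$ with equal probability. Set $\sigma_v=\xi_v$ for $v\in R$ and $\sigma_v=-\tau_v$ for $v\in L$. Then
\[
\E\sigma_u\sigma_v=\frac14\,\E(\xi_u-\tau_u)(\xi_v-\tau_v).
\]
A coin $\xi$ in the list of $v$ decides the majority exactly when the other $2m$ coins are tied, so $\E(\tau_v\mid\xi)=2\gamma\xi$.

If $u$ and $v$ are adjacent, their lists are disjoint because $F$ is triangle-free. The only nonzero terms are then $\E\xi_u\tau_v=\E\tau_u\xi_v=2\gamma$, which proves~(a). In case~(b), only $\E\tau_u\tau_v$ can be nonzero. It equals $4\gamma^2$ if the lists share one coin and $0$ if they share none.
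\end{proof}

\section{The Optimal Constant for Each Odd Girth}

Lemma~\ref{lem:blocks} shows that only critical edges prevent us from taking $\delta>0$. We therefore build graphs in which every edge outside $T$ is critical.

Write $\avg$ for a uniform average. A graph $F$ is \textit{$\eta$-balanced} if it is $d$-regular for some $d\geq1$ and all its adjacency eigenvalues are at least $-\eta d$. Disjoint copies of such a graph again form an $\eta$-balanced graph. For any $Y:V(F)\to\mathbb R$, splitting $Y$ into a constant and a function of mean zero gives
\begin{equation}\label{eq:balanced}
\avg_{uv\in E(F)}Y_uY_v\geq(\avg Y)^2-\eta\avg Y^2.
\end{equation}

Given a finite alphabet $\Sigma$, let $T_h$ be the tree of words of length at most $h$, in which the parent of a word is obtained by deleting its last letter. \textit{Level} $n$ consists of the words of length $n$. For a graph $F$ on $\Sigma^k$, let $G(F,h)$ be obtained from $T_h$ by joining $ux$ to $uy$ for every edge $xy$ of $F$ and every word $u$ of length at most $h-k$. The case $h=k=1$ with $F$ complete is the graph used in~\cite{GY} to show that the class of all graphs has constant $0$.

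For a signing $X$ of the words, we always write $Y_v=(-1)^{|v|}X_v$. In~\eqref{eq:surplus}, a tree edge then contributes $\frac12w(uv)Y_uY_v$, and an edge inside a level contributes $-\frac12w(uv)Y_uY_v$.

\begin{lemma}\label{lem:upper}
Let $\eta>0$, and let $F$ be an $\eta$-balanced graph on $\Sigma^k$. If $G(F,h)\in\mathcal G$ for all $h\geq k$, then
\[
\theta(\mathcal G)\leq\frac{k-1+\sqrt\eta}{2k}.
\]
\end{lemma}

\begin{proof}
For $1\leq n\leq h$, spread weight $1$ evenly over the tree edges between levels $n-1$ and $n$. For $k\leq n\leq h$, spread weight $1/(2k\sqrt\eta)$ evenly over the edges inside level $n$. Thus $w(T_h)=h$.

Fix a signing. Let $p_n$ be the proportion of edges $uv$ between levels $n-1$ and $n$ with $Y_u\neq Y_v$. Let $\alpha_n$ be the average of $Y_uY_v$ over the edges inside level $n$. The surplus equals
\[
\frac h2-\sum_{n=1}^hp_n-\frac1{4k\sqrt\eta}\sum_{n=k}^h\alpha_n.
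\]

Fix $n\geq k$. For $u$ on level $n-k$, let $\mu(u)$ be the average of $Y$ over the descendants of $u$ on level $n$. Define $b_n\geq0$ by $b_n^2=\avg_u\mu(u)^2$. Applying~\eqref{eq:balanced} to each copy of $F$ on level $n$ gives
\begin{equation}\label{eq:level}
\alpha_n\geq b_n^2-\eta\geq2\sqrt\eta\,(b_n-\sqrt\eta).
\end{equation}
Now choose $v$ uniformly from level $n$, and let $u$ be its ancestor on level $n-k$. If $Y_u\neq Y_v$, then $Y$ changes along one of the $k$ tree edges between them. Hence
\begin{equation}\label{eq:window}
p_{n-k+1}+\cdots+p_n\geq\Pr(Y_u\neq Y_v)=\frac{1-\E\,Y_u\mu(u)}2\geq\frac{1-b_n}2.
\end{equation}
Each $p_j$ occurs in at most $k$ of the inequalities~\eqref{eq:window}. Together with~\eqref{eq:level}, this bounds the surplus by
\[
\frac h2-\sum_{n=k}^h\left(\frac{1-b_n}{2k}+\frac{b_n-\sqrt\eta}{2k}\right)
=\frac h2-(h-k+1)\frac{1-\sqrt\eta}{2k}.
\]
Divide by $w(T_h)=h$ and let $h\to\infty$.
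\end{proof}

The non-bipartite Ramanujan graphs provide suitable graphs $F$.

\begin{lemma}[Lubotzky, Phillips, and Sarnak~\cite{LPS}]\label{lem:LPS}
For every prime $\ell\equiv1\pmod4$, there are $(\ell+1)$-regular graphs of arbitrarily large girth whose eigenvalues are all at least $-2\sqrt\ell$.
\end{lemma}

\OddGirth*

\begin{proof}
The lower bound follows from Lemmas~\ref{lem:criterion} and~\ref{lem:blocks} with $\delta=0$.

For the upper bound, let $\eta>0$. By Lemma~\ref{lem:LPS}, there is an $\eta$-balanced graph $F_0$ of girth greater than $2k$. Put $\Sigma=V(F_0)$. Define $F$ on $\Sigma^k$ by joining $ix$ to $jx$ whenever $ij\in E(F_0)$ and $x\in\Sigma^{k-1}$. Then $F$ consists of disjoint copies of $F_0$, so it is $\eta$-balanced.

Suppose $G(F,h)$ has an odd cycle $C$ of length less than $2k$. Since $C$ uses an even number of tree edges, some level $n$ contains an odd number of edges of $C$. The cycle is too short to reach level $n-k$, so every word on $C$ has a letter in position $n-k+1$. An edge of $C$ inside level $n$ moves this letter along an edge of $F_0$, and all other edges of $C$ leave it unchanged. We obtain a closed walk in $F_0$ of odd length less than $2k$, which is impossible.

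Thus $G(F,h)\in\mathcal G$ for all $h$. Apply Lemma~\ref{lem:upper} and let $\eta\to0$.
\end{proof}

Taking $k=2$ proves Theorem~\ref{thm:main}.

\section{Graphs of Bounded Degree}

\subsection{Maximum Degree Five}

The small counterexample contains nine tree edges, any two of which lie on a common fundamental cycle of length five.

\DegreeFive*

\begin{proof}
The vertices are $r,r'$ and $a_i,x_i,y_i,a_i',x_i',y_i'$ for $1\leq i\leq4$. The tree $T$ has the edges
\[
rr',\quad ra_i,\quad a_ix_i,\quad a_iy_i,\quad r'a_i',\quad a_i'x_i',\quad a_i'y_i'.
\]
Obtain $G$ by adding the following $28$ edges:
\begin{itemize}
\item $x_iy_j$ and $x_i'y_j'$ for $(i,j)\in\{(1,2),(1,3),(2,3),(2,4),(3,4),(4,1)\}$;
\item $a_ix_j'$ when $i+j$ is even, and $x_ia_j'$ when $i+j$ is odd.
\end{itemize}
The maximum degree is $5$. Ignoring subscripts, the only triples of pairwise adjacent types are $a,x,y$ and $a',x',y'$. A triangle would therefore need an edge $x_iy_i$ or $x_i'y_i'$, so $G$ is triangle-free.

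The ends of each added edge $e$ are joined in $T$ by a path $P_e$ with four edges. Let $K$ be the set of nine edges incident with $r$ or $r'$. Any two edges of $K$ lie on a common path $P_e$. Give each added edge weight $4$. If a tree edge lies on $c$ of the paths $P_e$, give it weight $4c-1$ if it belongs to $K$ and weight $4c$ otherwise. The weights are nonnegative, with $w(T)=16\cdot28-9=439$ and $w(G)=551$.

Fix a cut, and let $U$ be the set of tree edges outside it. An added edge $e$ is in the cut exactly when $|U\cap P_e|$ is odd. The weight of the cut is therefore
\[
w(T)+|U\cap K|-8\sum_e\left\lfloor\frac{|U\cap P_e|}2\right\rfloor.
\]
We have $|U\cap K|\leq9$, and the sum is at least $1$ whenever $|U\cap K|\geq2$. Hence
\[
\mc(G,w)\leq440<440+\frac18=\frac12w(G)+\frac38w(T).\qedhere
\]
\end{proof}

\subsection{Girth at Least Five}

From now on $k=2$, so $\pi=1/(2+\delta)$. If $0\leq\delta\leq\frac18$, then $\frac12+\frac{4\delta}{17}\leq1-\pi\leq\frac9{17}$. Consequently
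\begin{equation}\label{eq:mix}
(1-p)(1-\pi)\geq\frac12+\frac\delta{10}
\qquad\text{whenever }0\leq\delta\leq\frac18\text{ and }0\leq p\leq\frac\delta4.
\end{equation}

To control the degree in Lemma~\ref{lem:upper}, we need balanced graphs with few vertices. We use triangle-free subgraphs of the polarity graph of Erd\H{o}s, R\'enyi, and S\'os~\cite{ERS}.

\begin{lemma}\label{lem:field}
For every power of two $q\geq16$, there is a $(3/\sqrt q)$-balanced graph $F_q$ with $q^2$ vertices, degree $q/2-1$, and girth at least five. Its vertices split into $q$ independent sets of size $q$, called fibers, and no vertex has two neighbors in one fiber.
\end{lemma}

\begin{proof}
Let $\operatorname{Tr}:\mathbb F_q\to\mathbb F_2$ be the trace, and let $S=\{i\neq0:\operatorname{Tr}(1/i)=1\}$, so $|S|=q/2$. On $S\times\mathbb F_q$, join $(i,x)$ to $(j,y)$ if $i\neq j$ and $x+y=ij$. The fibers are the sets $\{i\}\times\mathbb F_q$. Every vertex has exactly one neighbor in each other fiber.

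Adding the equations around a triangle with first coordinates $i,j,l$ gives $ij+jl+li=0$. Thus $1/i+1/j+1/l=0$, although this sum has trace $1$. Adding them around a $4$-cycle with first coordinates $i,j,i',j'$ gives $(i+i')(j+j')=0$. Then some vertex has two neighbors in one fiber. Hence neither cycle exists.

For each additive character $\chi$ of $\mathbb F_q$, the adjacency operator preserves the space of functions $(i,x)\mapsto f(i)\chi(x)$, and these spaces span all functions. It acts on $f$ by the matrix $(\chi(ij))_{i,j\in S}$ with the diagonal replaced by zeros. If $\chi$ is trivial, the least eigenvalue is $-1$. Otherwise $(\chi(ij))_{i,j\in S}$ is a submatrix of a Hadamard matrix of order $q$, so the least eigenvalue is at least $-\sqrt q-1$. For $q\geq16$ we have $(\sqrt q+1)/(q/2-1)\leq3/\sqrt q$. Let $F_q$ consist of two disjoint copies of this graph.
\end{proof}

\GirthFive*

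\begin{proof}
We begin with the upper bound. For $\Delta<24$ it follows from the $5$-cycle, which gives $\theta^*_\Delta\leq\frac38$. Otherwise choose a power of two $q\geq16$ with $\Delta/3<q\leq2\Delta/3$. Take $|\Sigma|=q$, and identify $V(F_q)$ with $\Sigma^2$ so that the first letter names the fiber. Then $G(F_q,h)$ has maximum degree at most $1+q+(q/2-1)\leq\Delta$.

A cycle of length at most four cannot lie inside a level or inside the tree. It would therefore have exactly two tree edges and lie in two consecutive levels. Its part in the deeper level would be a path of length one or two in a copy of $F_q$. The ends of this path lie in different fibers, so their parents are distinct siblings. Siblings are nonadjacent, so the cycle has length at least five, a contradiction. Lemma~\ref{lem:upper} now gives
\[
\theta^*_\Delta\leq\frac14+\frac{\sqrt3}{4}q^{-1/4}\leq\frac14+\Delta^{-1/4}.
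\]

For the lower bound, let $G$ have girth at least five and maximum degree at most $\Delta$, and let $T$ be a spanning tree. We combine $X^1$ with two further signings. Given the ages, let $F$ be the graph on the heads formed by the critical edges of $G$ that join two heads. Apply Lemma~\ref{lem:majority} to $F$, and extend the resulting signs by~\eqref{eq:extend} to a signing $X^2$. Let $X^3$ be the signing given by Lemma~\ref{lem:majority} for $G$ itself.

\begin{claim}\label{claim:vote}
Every edge $uv$ of $G$ satisfies
\[
\E X^2_uX^2_v\leq\E X^1_uX^1_v+\gamma(\gamma+\delta).
\]
If $uv$ is critical, the right side may be decreased by $\pi(1-\delta)^2\gamma$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:vote}]
Condition on the ages. If $u$ and $v$ lie in one block, the two products agree. Otherwise $X^1_uX^1_v$ has mean zero, while $X^2_uX^2_v$ has mean $(-1)^j\,\E\sigma_{\hat u}\sigma_{\hat v}$, where $j=d_T(u,\hat u)+d_T(v,\hat v)\leq4$. There are three cases.
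\begin{itemize}
\item If $\hat u\hat v\notin E(F)$, this mean is at most $\gamma^2$, because $F$ has no $4$-cycle.
\item If $\hat u\hat v\in E(F)$ and $j$ is even, it equals $-\gamma$.
\item If $\hat u\hat v\in E(F)$ and $j$ is odd, it equals $\gamma$. Here $j=1$ would give a triangle. So $j=3$, and one of $u,v$ has age $2$.
\end{itemize}
The last case has probability at most $2\delta\pi\leq\delta$, which proves the first statement. If $uv$ is critical and both ends have age $0$, then we are in the second case with $j=0$. By Lemma~\ref{lem:blocks}, this happens with probability at least $\pi(1-\delta)^2$.
\end{proof}

Set $\delta=\sqrt\gamma/5$ and $p=(\gamma+\delta)/16$. By~\eqref{eq:gamma}, $\delta\leq\frac1{10}$ and $\gamma\leq\frac52\delta$, so $p\leq\delta/4$. Let $X$ be $X^1$, $X^2$, or $X^3$ with probabilities $\frac{15}{16}-p$, $\frac1{16}$, and $p$. On every edge, the contribution $-p\gamma$ of $X^3$ cancels the error $\frac1{16}\gamma(\gamma+\delta)$ from Claim~\ref{claim:vote}. Thus
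\[
\E X_uX_v\leq(1-p)\,\E X^1_uX^1_v
\]
for every edge, and a critical edge satisfies
\[
\E X_uX_v\leq\pi\delta^2-\frac{\pi(1-\delta)^2\gamma}{16}\leq\pi\gamma\left(\frac1{25}-\frac{81}{1600}\right)<0.
\]
By Lemma~\ref{lem:blocks} and~\eqref{eq:mix}, Lemma~\ref{lem:criterion} applies with $\rho=\frac12+\frac\delta{10}$. Using~\eqref{eq:gamma}, we obtain
\[
\theta^*_\Delta\geq\frac14+\frac{\sqrt\gamma}{100}\geq\frac14+\frac1{200}\Delta^{-1/4}.\qedhere
\]
\end{proof}

\subsection{Triangle-Free Graphs}

Two heads with many common neighbors tend to vote alike, which harms any edge between their children. The next construction exploits this. Its analysis follows the classical argument that a stationary sequence which is uncorrelated at distances two and more has correlation at most $\frac12$ at distance one.

\TriangleFree*

\begin{proof}
For the lower bound, set $\delta=\gamma/2\leq\frac18$ and $p=\delta/4$. Use $X^1$ with probability $1-p$, and use the signing of Lemma~\ref{lem:majority} for $G$ with probability $p$. On a critical edge, the expected product is at most $\delta^2/2-p\gamma=0$. By Lemma~\ref{lem:blocks} and~\eqref{eq:mix}, Lemma~\ref{lem:criterion} applies with $\rho=\frac12+\frac\delta{10}$. Hence $\theta_\Delta\geq\frac14+\frac\gamma{40}$, and~\eqref{eq:gamma} gives the stated bound.

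For $\Delta<2^{16}$, the upper bound follows from $\theta_\Delta\leq\frac38$. Otherwise let $q$ be the largest power of two with $2q^3\leq\Delta$, so that $q\geq32$ and $q>(\Delta/16)^{1/3}$. Let $\Sigma$ be the field of order $q^3$, and let $H$ be an additive subgroup of order $q$. Put $H_x=xH$ for $x\neq0$ and $H_0=H$. A \textit{cell} is a subset of $\Sigma^2$ of the form $(i+H_x)\times\{x\}$. The $q^5$ cells partition $\Sigma^2$, and the $q$ words of a cell have distinct first letters.

\begin{claim}\label{claim:cells}
For every $f:\Sigma\to[-1,1]$,
\[
\avg_{\text{cells }\Gamma}\Big(\avg_{(i,x)\in\Gamma}f(i)\Big)^2\leq(\avg f)^2+\frac2q.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:cells}]
Choose $i,x\in\Sigma$ and $g\in H$ uniformly and independently. The left side is $\E f(i)f(i+z)$, where $z=xg$ if $x\neq0$ and $z=g$ if $x=0$. Replacing $z$ by $xg$ changes this by at most $2/q^3$. Given $g\neq0$, the element $xg$ is uniform and independent of $i$. The left side is therefore at most $(\avg f)^2+1/q+2/q^3$.
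\end{proof}

We define two graphs from $F_{q^2}$, which has $q^4$ vertices and is $(3/q)$-balanced.

For the first, identify the cells with the vertices of $q$ disjoint copies of $F_{q^2}$. Join two words of $\Sigma^2$ if their cells are adjacent, and call the result $\widehat A$. Under a uniformly random identification, the expected proportion of edges whose ends have the same first letter is $(q^3-1)/(q^6-q)\leq q^{-3}$. Fix an identification with proportion at most $q^{-3}$, and delete these edges to obtain $A$.

For the second, let $\widehat B$ be a copy of $F_{q^2}$ on $\{1,\ldots,q\}\times\Sigma$. By the same averaging, we may assume that the edges whose ends have the same first coordinate make up a proportion at most $1/q$. Delete them to obtain $B$.

For a function $Y$ with values $\pm1$, let $A(Y)=\sum_{uv\in E(A)}Y_uY_v/|E(\widehat A)|$, and define $B(Y)$ in the same way. Write $Y_\Gamma$ for the average of $Y$ over a cell $\Gamma$. By~\eqref{eq:balanced},
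\begin{equation}\label{eq:AB}
A(Y)\geq(\avg Y)^2-\frac3q\avg_\Gamma Y_\Gamma^2-\frac1{q^3},
\qquad
B(Y)\geq(\avg Y)^2-\frac4q.
\end{equation}

Now build $G$ from $T_h$. For each $2\leq n\leq h-1$ and each word $u$ of length $n-2$, place a copy of $A$ on the grandchildren of $u$. For each cell $\Gamma$, also place a copy of $B$ on the children of the words in $u\Gamma$, with the first coordinate naming the parent. The maximum degree of $G$ is at most $1+q^3+q^3/2+q^2/2\leq\Delta$.

\begin{claim}\label{claim:triangle}
The graph $G$ is triangle-free.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:triangle}]
Siblings are nonadjacent, so a triangle lies inside a level. Two of its edges have the same type, $A$ or $B$. Each vertex lies in at most one copy of each graph, so all three vertices lie in one copy. The ends of an $A$-edge are at tree distance $4$, and those of a $B$-edge are at tree distance $6$. Tree distances are $2$ or $4$ within a copy of $A$, and $2$ or $6$ within a copy of $B$. Hence the third edge belongs to the same copy. But $A$ and $B$ are triangle-free.
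\end{proof}

Fix a signing of $G$, with $Y$ as in Section~3. For $2\leq n\leq h-1$, let $\rho_n$ be the average of $Y_uY_v$ over the tree edges between levels $n$ and $n+1$. Let $\alpha_n$ be the average of $A(Y)$ over the copies of $A$ on level $n$, and let $\beta_n$ be the average of $B(Y)$ over the copies of $B$ on level $n+1$. Each of these is a nonnegative linear combination of products $Y_uY_v$ over edges. We may therefore choose nonnegative weights so that the surplus of every signing is
\begin{equation}\label{eq:weights}
\frac12\sum_{n=2}^{h-1}\Big(2\rho_n-\frac q9\alpha_n-\beta_n\Big).
\end{equation}
With these weights, $w(T_h)=2(h-2)$.

Let $M(v)$ and $\mu(v)$ be the averages of $Y$ over the children and the grandchildren of $v$. Let $s_n$ and $m_n$ be the averages of $M^2$ and $\mu^2$ over level $n$. For a vertex $v$ with parent $v^-$, put
\[
Z_v=Y_v-M(v^-)-M(v),
\]
and let $R_n$ be the average of $Z^2$ over level $n$. We bound $R_n$ in two ways.

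First, choose $v$ uniformly from level $n$. Then $\E\,Y_vM(v)=\rho_n$. Conditioning on $v^-$ gives $\E\,Y_vM(v^-)=s_{n-1}$ and $\E M(v^-)M(v)=\E M(v^-)\mu(v^-)$. Expanding the square, we find
\begin{equation}\label{eq:Rupper}
\begin{aligned}
R_n&=1-2\rho_n+s_n-s_{n-1}+2\,\E M(v^-)\mu(v^-)\\
&\leq1-2\rho_n+s_n-s_{n-1}+\frac q{18}m_{n-1}+\frac{18}q.
\end{aligned}
\end{equation}

Second, the sets $u\Gamma$ partition level $n$ into equal parts. The average $Y_{u\Gamma}$ of $Y$ over such a set is the sum of the averages of $M(v^-)$, $M(v)$, and $Z_v$ over it. The mean squares of these three averages are at most $m_{n-2}+2/q$ by Claim~\ref{claim:cells}, $\beta_n+4/q$ by~\eqref{eq:AB}, and $R_n$ by convexity. Hence
\[
\avg_{u,\Gamma}Y_{u\Gamma}^2\leq3\Big(m_{n-2}+\beta_n+R_n+\frac6q\Big).
\]
The first inequality in~\eqref{eq:AB} now gives
\[
\alpha_n\geq m_{n-2}-\frac9q\Big(m_{n-2}+\beta_n+R_n+\frac6q\Big)-\frac1{q^3}.
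\]
Multiplying by $q/9$ and using $q/9-1\geq q/18$, we obtain
\begin{equation}\label{eq:Rlower}
R_n\geq\frac q{18}m_{n-2}-\frac q9\alpha_n-\beta_n-\frac7q.
\end{equation}

Combining~\eqref{eq:Rupper} and~\eqref{eq:Rlower} yields
\[
2\rho_n-\frac q9\alpha_n-\beta_n\leq1+\frac{25}q+(s_n-s_{n-1})+\frac q{18}(m_{n-1}-m_{n-2}).
\]
The differences telescope, so the surplus~\eqref{eq:weights} is at most $\frac12\big((h-2)(1+\frac{25}q)+1+\frac q{18}\big)$. Dividing by $w(T_h)$ and letting $h\to\infty$ gives
\[
\theta_\Delta\leq\frac14+\frac{25}{4q}\leq\frac14+16\Delta^{-1/3}.\qedhere
\]
\end{proof}

\section{Conclusion}

Unequal weights are essential in our examples. With unit weights all spanning trees have the same weight, so the depth-first search bound of Gutin and Yeo gives the coefficient $\frac38$ for every triangle-free graph. Allowing weights thus lowers the optimal coefficient from exactly $\frac38$ to exactly $\frac14$.

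For bounded degree, two gaps remain. Theorem~\ref{thm:trianglefree} places the exponent for $\theta_\Delta$ between $\frac13$ and $\frac12$. Improving our lower bound seems to require a voting rule that works when heads have many common neighbors.

\begin{question}
Is $\theta_\Delta=\frac14+\Theta(\Delta^{-1/3})$?
\end{question}

The second gap concerns the least degree at which Conjecture~\ref{conj:GY} fails. Gutin and Yeo~\cite{GY} observed that their conjectured bound $\mc(G,w)\geq\frac45w(G)$ for triangle-free subcubic graphs implies $\theta_3=\frac38$, while Theorem~\ref{thm:five} gives $\theta_5<\frac38$.

\begin{question}
Is $\theta_4=\frac38$?
\end{question}

Finally, the graphs in the proof of Theorem~\ref{thm:odd} contain $6$-cycles. For $k=2$, Theorem~\ref{thm:girth} shows that girth and odd girth lead to the same constant.

\begin{question}
For $k\geq3$, is the constant for graphs of girth at least $2k+1$ also $\frac{k-1}{2k}$, and at what rate is it approached as the maximum degree grows?
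\end{question}

\section{Use of AI}

The arguments and the text of this paper were produced by an AI system. No proof relies on a computer calculation, and the proofs have not been formally verified.

\end{document}
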